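\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathcal F}
\newcommand{\calp}{\mathcal P}
\newcommand{\ind}{\mathrel{\bot\!\!\!\bot}}
\newcommand{\li}{\nrightarrow}
\newcommand{\bsl}{\setminus}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\st}{\mathrm{st}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\begin{document}

\begin{center}
{\bf\Large Dynamic Markov Properties of Local Independence\\[3mm]
Graphs for Arbitrary Marked Point Processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The pairwise, local and global Markov properties of a local independence graph are known to be equivalent for point processes that have intensities, have no common events and satisfy a separability condition. We determine what remains true without these assumptions. The local and global properties are equivalent for every non-explosive marked point process. Marks and compensators may be arbitrary, and components may jump together. The pairwise property is weaker in general, and we characterise the graphs for which it is not. For a directed graph, it implies the global property for all processes if and only if $|\cl(l)\bsl\cl(k)|\le1$ for all vertices $k,l$, where $\cl(k)$ consists of $k$ and its parents. For bounded intensities the same criterion holds with $l$ restricted to the ancestors of $k$. Both are cases of a necessary and sufficient condition involving a second graph, which describes the impossible histories. The proofs exchange components between two copies of the process and need no dominating measure.
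\end{abstract}

\section{Introduction}

An event history records when events of several types occur, and a basic question is which parts of the past help to predict the next event of a given type. Local independence (Schweder, 1970; Aalen, 1987) expresses that one part can be dispensed with. Didelez (2008) represented such statements by directed graphs. Her main theorem says that three Markov properties are equivalent. The pairwise property defines the graph, the local property says that each intensity depends only on a vertex and its parents, and the global property says that $\delta$--separation implies local independence. The last of these is what allows one to reason about unobserved processes, for instance in the identification criteria of R{\o}ysland et al.\ (2025).

The theorem is proved for finitely many marks, absolutely continuous compensators and components that never jump together. It also assumes measurable separability,
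\begin{equation}\label{sep}
\F_t^A\cap\F_t^B=\F_t^{A\cap B}\qquad\mbox{for all }A,B,t,
\end{equation}
where $\F^A$ is the filtration of the components in $A$, and further regularity conditions. Scheduled visits, recorded measurements, common events and logical constraints between events can each violate one of these assumptions.

Later work has extended the theory in several directions. R{\o}ysland (2012) admits general marks and compensators with atoms, provided that there are no common events and that the law is dominated by one with independent components. Mogensen et al.\ (2018) derive a global property from graphoid axioms and apply this to diffusions and event processes; Mogensen and Hansen (2020) develop the underlying notion of $\mu$--separation. Conditional independence of whole paths is studied by Bowsher (2010) for reaction networks, by Ganguly and Ramanan (2022) for bounded jump rates on possibly infinite graphs, by Niemiro (2024) for composable processes, and by Boeken and Mooij (2026) for stochastic differential equations. Instantaneous dependence is represented by a second type of edge in Eichler (2012) for time series, and in Mogensen and Hansen (2022), who prove a global property for Ornstein--Uhlenbeck processes. We take this type of edge, and the associated separation, from those two papers.

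In this paper we ask whether the equivalence needs any of its assumptions. For the local and global properties it needs none of them (Theorem \ref{main1}). For the pairwise property the assumption-free statement is false, even for three counting processes with positive intensities. Theorem \ref{main2} gives a necessary and sufficient graphical condition for it to be true. The corresponding question for undirected conditional independence graphs was answered by Mat\'u\v s (1992); we know of no earlier answer for local independence. The role of the support in such questions is familiar from the intersection axiom (see Peters, 2015). Our main tool is a continuous-time version of the cut-and-paste property of communication protocols (see Bar-Yossef et al., 2004), proved here under a hypothesis of pairwise type.

Section \ref{sec2} introduces the processes and local independence. Sections \ref{secdef} and \ref{secmp} define the graphs and state the equivalence of the local and global properties. The pairwise property is the subject of section \ref{secpair}. Section \ref{secext} contains extensions, including a stronger separation criterion for continuous compensators. We conclude in section \ref{secdisc}, and the proofs are collected in the appendix.

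\section{Local independence for marked point processes}\label{sec2}

\subsection{Marked point processes and compensators}

Let $V$ be a finite set and $\tau<\infty$. Each $v\in V$ has a standard Borel mark space $E_v$, and the extra symbol $\partial$ stands for `no event'. For $A\subset V$, let $E_A$ be the product $\prod_{v\in A}(E_v\cup\{\partial\})$ without the point $(\partial,\ldots,\partial)$, which we also denote by $\partial$. A \emph{marked point process} (MPP) $N$ is an almost surely finite sequence of events $(T_n,X_n)$ with $0<T_1<T_2<\cdots\le\tau$ and $X_n\in E_V$. We denote its law by $P$. An event \emph{involves} $v$ if its $v$-th coordinate is not $\partial$, and it may involve several components.

The subprocess $N_A$ keeps the coordinates in $A$ and discards the events that do not involve $A$. Its history up to and including time $t$ is $H_t^A$, and $\F_t^A$ is the $\sigma$-field generated by $H_t^A$ and the null sets. The superscript $V$ is omitted.

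The $\F$-compensator of $N_B$ always exists (Jacod, 1975). It is a random measure on $(0,\tau]\times E_B$, denoted by $\nu_B$. We call it \emph{$\F^A$-predictable} if $t\mapsto\nu_B((0,t]\times F)$ is $\F^A$-predictable for every Borel set $F$. When $B\subset A$, this means that $\nu_B$ is also the $\F^A$-compensator of $N_B$. For a counting process with an intensity, $\nu_v(dt)=\lambda_v(t)\,dt$.

For disjoint $A,B$, define $\nu_A\boxplus\nu_B$ on $(0,\tau]\times E_{A\cup B}$ by
\begin{align*}
(\nu_A\boxplus\nu_B)(dt,F\times F')&=\nu_A(\{t\},F)\,\nu_B(dt,F'),\\
(\nu_A\boxplus\nu_B)(dt,F\times\{\partial\})&=\bigl(1-\nu_B(\{t\},E_B)\bigr)\,\nu_A(dt,F),\\
(\nu_A\boxplus\nu_B)(dt,\{\partial\}\times F')&=\bigl(1-\nu_A(\{t\},E_A)\bigr)\,\nu_B(dt,F'),
\end{align*}
for $F\subset E_A$ and $F'\subset E_B$. Thus the continuous parts are added, and at an atom the two subprocesses act independently. The operation is commutative and associative, and it preserves predictability.

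\begin{defi}[Orthogonality]
Disjoint sets $A,B\subset V$ are \emph{orthogonal} if $\nu_{A\cup B}=\nu_A\boxplus\nu_B$ almost surely.
\end{defi}

This is orthogonality of the compensated counting processes of $N_A$ and $N_B$. For continuous compensators it says that $N_A$ and $N_B$ have no common events. For events at fixed times it is conditional independence given the past.

\begin{defi}[No forced events]
An MPP has \emph{no forced events} if, for each $n\ge0$, the conditional probability of no further event given the first $n$ events is almost surely positive.
\end{defi}

This property depends only on the null sets of $P$. It holds whenever the total intensity is bounded by a function of the number of past events. It is not a standing assumption.

\subsection{Local independence}

\begin{defi}[Local independence]
For disjoint $A,B,C\subset V$, we write $A\li B\mid C$, and call $B$ \emph{locally independent} of $A$ given $C$, if the $\F^{A\cup B\cup C}$-compensator of $N_B$ is $\F^{B\cup C}$-predictable.
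\end{defi}

For counting processes with intensities and no common events, this is the definition of Didelez (2008).

\medskip\noindent{\bf Example 1.} \emph{A copied bit.}\\
Take three counting processes on $(0,3]$ and let $\xi$ indicate whether $N_1$ has an event in $(0,1]$. All intensities equal one, with two exceptions. On $(1,2)$, the intensity of $N_2$ is $1/(2-t)$ whenever its number of events in $(1,t)$ differs from $\xi$ in parity. On $(2,3]$, the intensity of $N_3$ is $1+\xi$.

A wrong parity is always corrected before time 2, and the right parity is lost only at rate one. So $N_2$ has finitely many events, and its final parity on $(1,2)$ is $\xi$. Hence $1\li3\mid2$ and $2\li3\mid1$. However, $\{1,2\}\li3\mid\emptyset$ is false, because $N_3$ alone does not determine $\xi$.

\section{Local independence graphs}

\subsection{Definition of local independence graphs}\label{secdef}

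A \emph{graph} $G$ on $V$ has directed edges $j\to k$ and undirected \emph{blunt} edges $j$ --- $k$ between distinct vertices. Cycles and edges in both directions are permitted. We call $G$ \emph{directed} if it has no blunt edges. The set $\pa(B)$ consists of the vertices outside $B$ that have a directed edge into $B$, and $\cl(B)=B\cup\pa(B)$. The set $\An(B)$ consists of $B$ and all vertices with a directed path into $B$.

A nonempty set is \emph{connected} if it is connected by the blunt edges between its elements. A maximal connected set is a \emph{district}. In a directed graph, the connected sets and the districts are the single vertices.

A graph is \emph{compatible} with $P$ if any two disjoint sets with no blunt edge between them are orthogonal. This can always be achieved by adding blunt edges. For continuous compensators it means that two components may have common events only if a blunt edge joins them. \emph{Each of the three Markov properties below includes compatibility.}

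\begin{defi}[Local independence graph]
The law $P$ has the \emph{pairwise dynamic Markov property} for $G$ if
\[
j\li B\mid V\bsl(B\cup\{j\})\qquad\mbox{for all connected $B$ and all }j\notin\cl(B).
\]
We then call $G$ a \emph{local independence graph} of $P$.
\end{defi}

Equivalently, $\nu_B$ is $\F^{V\bsl j}$-predictable for these $B$ and $j$. For directed graphs this is the usual definition. Sets $B$ are needed when there are common events, since the past of $N_1$ can change the rate at which $N_2$ and $N_3$ jump together without changing the intensity of either.

\subsection{Dynamic Markov properties}\label{secmp}

\subsubsection{Local dynamic Markov property}

\begin{defi}[Local dynamic Markov property]
The law $P$ has the \emph{local dynamic Markov property} for $G$ if $\nu_B$ is $\F^{\cl(B)}$-predictable for every connected $B$.
\end{defi}

The same then holds for every $B\subset V$, by applying $\boxplus$ to the connected components of $B$.

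\medskip\noindent{\bf Example 1 ctd.} \emph{A copied bit.}\\
The graph whose only edge is $1\to2$ is a local independence graph of this process. The local property fails at vertex 3.

\subsubsection{$\delta$--separation and the global dynamic Markov property}

The \emph{moral graph} $G^m$ is the undirected graph that joins two vertices when both belong to $\cl(D)$ for some district $D$. For directed $G$ this is the usual moral graph. We write $G_W$ for the subgraph induced by $W$.

\begin{defi}[$\delta$--separation]\label{delta}
For disjoint $A,B,C\subset V$, we say that $C$ \emph{$\delta$--separates} $A$ from $B$ if every path from $A$ to $\pa(B)$ in $(G_{\An(A\cup B\cup C)})^m$ meets $B\cup C$. Paths of length zero are included.
\end{defi}

Didelez deletes the edges out of $B$ before moralising and asks that $C$ separate $A$ from $B$. For directed graphs the two definitions agree: the deletion does not change adjacencies outside $B$, and after it a path can enter $B$ only from $\pa(B)$. With blunt edges, Definition \ref{delta} is a moral graph form of the $\mu$--separation of Mogensen and Hansen (2022), with $B$ included in the conditioning set.

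\begin{defi}[Global dynamic Markov property]
The law $P$ has the \emph{global dynamic Markov property} for $G$ if $A\li B\mid C$ whenever $C$ $\delta$--separates $A$ from $B$.
\end{defi}

\begin{theo}[Equivalence of the local and global properties]\label{main1}
For every MPP and every graph, the local and global dynamic Markov properties are equivalent, and they imply the pairwise property.
\end{theo}

For continuous compensators, the pairwise property and (\ref{sep}) make $\nu_B$ adapted to $\F^{\cl(B)}$, and hence predictable. Theorem \ref{main1} therefore contains the main theorem of Didelez (2008). Her result on conditional independence extends in the same generality.

\begin{theo}[Conditional independence of histories]\label{ci}
Suppose that $P$ has the local property for $G$. If $A,B,C$ are disjoint and $C$ separates $A$ and $B$ in $(G_{\An(A\cup B\cup C)})^m$, then $\F_t^A\ind\F_t^B\mid\F_t^C$ for all $t$.
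\end{theo}

Both theorems are proved in Appendix \ref{app1}.

\subsection{When the pairwise property is sufficient}\label{secpair}

The failure in Example 1 arises because certain combinations of histories are impossible. In applications one often knows which components take part in such constraints. We record this knowledge in a second graph.

\begin{defi}[Graph of constraints]
Let $G_0$ be a subgraph of $G$ with the same vertices. The class $\calp(G,G_0)$ consists of the laws $P$, with arbitrary mark spaces, such that
\begin{itemize}
\item[(i)] $P$ has the pairwise property for $G$;
\item[(ii)] $P$ has the same null sets as some law $Q$ with the pairwise property for $G_0$.
\end{itemize}
\end{defi}

For $G_0=G$ we may take $Q=P$, so $\calp(G,G)$ contains \emph{all} laws with the pairwise property. At the other extreme, a graph $G_0$ without edges expresses a positivity condition.

We write $\cl_0$ and $\An_0$ for the operations in $G_0$, while $\cl$ refers to $G$. Let $V_b$ be the set of endpoints of blunt edges of $G_0$, and put
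\[
W_k=\An_0\bigl(\cl(k)\cup V_b\bigr).
\]
Each $W_k$ is a union of districts of $G_0$.

\begin{theo}[Equivalence of all three properties]\label{main2}
For a vertex $k$ and a district $D$ of $G_0$, consider the inequality
\begin{equation}\label{star}
|\cl_0(D)\bsl\cl(k)|\le1 .
\end{equation}
\begin{itemize}
\item[(a)] Every law in $\calp(G,G_0)$ has the global property for $G$ if and only if (\ref{star}) holds for all $k$ and all $D$.
\item[(b)] Every law in $\calp(G,G_0)$ with no forced events has the global property for $G$ if and only if (\ref{star}) holds for all $k$ and all $D\subset W_k$.
\end{itemize}
If $G_0$ is directed and the condition in (a) or (b) fails, there is a counterexample consisting of counting processes with intensities and no common events. In case (b) the intensities can be taken to be bounded.
\end{theo}

The proof is in Appendices \ref{appsuff} and \ref{appnec}. Taking $G_0=G$, or $G_0$ without edges, gives the following.

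\begin{cor}[Three special cases]
\mbox{}
\begin{itemize}
\item[(i)] For a directed graph, the three properties are equivalent for all MPPs if and only if $|\cl(l)\bsl\cl(k)|\le1$ for all $k,l$.
\item[(ii)] For a directed graph, they are equivalent for all counting processes with bounded intensities if and only if $|\cl(l)\bsl\cl(k)|\le1$ for all $k$ and all $l\in\An(k)$.
\item[(iii)] If $P$ has the same null sets as the product of the laws of its components, they are equivalent for every graph.
\end{itemize}
\end{cor}

For instance, $2\leftarrow1\to3$ satisfies (i). The equivalence thus holds on this graph even if $N_2$ copies part of $N_1$, in violation of (\ref{sep}). The chain $1\to2\to3$ satisfies (ii) but not (i), and $1\to2\to3\to4$ satisfies neither.

In the usual event history setting, $G_0$ can be read off from the at-risk indicators. Suppose that there are finitely many marks, with intensities, and no common or forced events. Let $G_0$ be a directed subgraph of $G$ such that the past of $\cl_0(v)$ determines which marks of $N_v$ have positive intensity. Let $Q$ have these zero--one indicators as its intensities. Then $Q$ has the local property for $G_0$. It also has the same null sets as $P$, since both laws have positive density exactly on the histories in which every event occurs while it is at risk.

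\medskip\noindent{\bf Example 2.} \emph{Home visits with constraints.}\\
Didelez (2008) considers home visits, hospitalisation, health status and death. Suppose that nothing happens after death and that no visit takes place during a hospital stay, and that all other constraints concern only a component's own past. With bounded intensities we may take for $G_0$ the edges from death to the other three vertices and the edge from hospitalisation to visits. Let $G$ consist of these edges and those of her graph. Then death and hospitalisation belong to every $\cl(k)$, so $\cl_0(l)\bsl\cl(k)\subset\{l\}$. The three properties are equivalent, and (\ref{sep}) need not be examined.

\subsection{Extensions}\label{secext}

When compensators are continuous, common events transmit less dependence than Definition \ref{delta} allows for. Let the \emph{star} $\st(d)$ consist of $d$ and its neighbours along blunt edges. The \emph{reduced moral graph} joins two vertices when both belong to $\cl(\st(d))$ for some $d$. It is a subgraph of the moral graph.

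\begin{prop}[Continuous compensators]\label{propstar}
If $\nu_V$ is continuous in time, Theorems \ref{main1} and \ref{ci} remain true when the moral graph of the ancestral subgraph is replaced by its reduced moral graph.
\end{prop}

For example, take the graph $1$ --- $2$ --- $3$ --- $4\to5$. The set $\{2,3\}$ does not $\delta$--separate $1$ from $5$. Nevertheless, the local property and continuity imply $1\li5\mid\{2,3\}$. The reason is that an observer of $N_2$ and $N_3$ sees which of their events are common.

Since compensators may have atoms, time series started at a fixed time are special cases of our MPPs. So are baseline covariates, which can be entered as marks at fixed times before follow-up begins.

One may also wish to leave the past of $B$ out of the conditioning set, as in Mogensen and Hansen (2020). Assume the local property, let $N_B$ have finite expected number of events, and let $\nu_B$ be $\F^R$-predictable for some $R\subset V$. Suppose that $A\cap C=\emptyset$ and that every path from $A$ to $R$ in $(G_{\An(A\cup R\cup C)})^m$ meets $C$. Then Theorem \ref{ci} and Lemma \ref{proj} show that $N_B$ has the same dual predictable projection on $\F^{A\cup C}$ as on $\F^C$.

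\section{Discussion and conclusions}\label{secdisc}

If a model is specified by letting each compensator depend on the relevant vertices and their parents, $\delta$--separation can be used without further checks. More care is needed if the graph is obtained by removing edges one at a time, as in pairwise testing. Two processes may then each be redundant given the other although they cannot both be omitted. Theorem \ref{main2} identifies the patterns of constraints that permit this. Example 1 shows that strictly positive intensities alone do not exclude it.

The finiteness of the number of events cannot simply be dropped from Theorem \ref{main1}. Given a fair bit $\xi$, let $N_1,N_2,N_3$ be independent Poisson processes with intensities $(1+\xi)/t$, $(1+\xi)/t$ and $1+\xi$. Each of $N_1$ and $N_2$ reveals $\xi$ immediately. With right-continuous filtrations, the local property therefore holds for the graph whose only edge is $2\to3$. The empty set $\delta$--separates $1$ from $3$, but $1\li3\mid\emptyset$ is false.

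Two questions are not settled here. Our counterexamples with blunt edges use events at fixed times, so condition (\ref{star}) may be stronger than necessary for processes with both common events and continuous compensators. We also do not claim that the criterion of Proposition \ref{propstar} finds every local independence that is valid for that class.

\appendix
\section{Appendix}

The central result is Proposition \ref{exchange}. With two blocks it gives Theorem \ref{main1}, and with one block for each non-parent it gives the sufficiency in Theorem \ref{main2}.

\subsection{Histories and hazards}\label{apphaz}

For a finite history $h$, let $\ell(h)$ be the time of its last event, or $0$ if it is empty. Let $h^A$ be its part in $A$, and let $h\cdot(t,x)$ be its extension by one event. Write $\kappa(h;\cdot)$ for a regular conditional law of the next event $(T,X)$ given that the first events are $h$, with $T=\infty$ if there is none. Let $M$ be the sum over $n\ge0$ of the laws of the first $n$ events, each restricted to the event that there are at least $n$. On nonempty histories $h\cdot(t,x)$ it equals $M(dh)\kappa(h;dt,dx)$.

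The \emph{hazard} after $h$ is
\[
\alpha(h;dt,dx)=\frac{\kappa(h;dt,dx)}{\kappa(h;T\ge t)}
\quad\mbox{on}\quad I(h)=\{t\in(\ell(h),\tau]:\kappa(h;T\ge t)>0\}.
\]
Its part on $E_A$, obtained by projection, is $\alpha_A(h)$. We use the following standard facts (Jacod, 1975; Last and Brandt, 1995).
\begin{itemize}
\item[(H1)] Almost surely, $\nu_V(dt,dx)=\alpha(H_{t-};dt,dx)$.
\item[(H2)] The hazard on an interval with left endpoint $u$ determines the law of the next event on that interval, given $T>u$.
\item[(H3)] If two independent events have hazards $a$ and $b$, the earlier of them, with both marks kept in case of a tie, has hazard $a\boxplus b$.
\end{itemize}

Suppose that $B\cap U=\emptyset$ and that $\nu_B$ is $\F^{V\bsl U}$-predictable. Applying (H1) to both $N$ and $N_{V\bsl U}$ gives a kernel $\beta$ such that, for $M$-almost every $h$,
\begin{equation}\label{good1}
\alpha_B(h)=\beta(h^{V\bsl U})\quad\mbox{on }I(h).
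\end{equation}
Indeed, given $h$ the two sides are non-random measures. They agree on $(\ell(h),T\wedge\tau]$ for $\kappa(h;\cdot)$-almost every $T$, and hence on $I(h)$. In the same way, orthogonality of $A$ and $B$ gives
\begin{equation}\label{good2}
\alpha_{A\cup B}(h)=\alpha_A(h)\boxplus\alpha_B(h)\quad\mbox{on }I(h).
\end{equation}
Fix a Borel set of full $M$-measure on which the finitely many identities of these two types hold, and call its elements \emph{good}. Almost surely,
\begin{equation}\label{good3}
H_t\mbox{ is good and }\kappa(H_t;T>t)>0\quad\mbox{for all }t\le\tau .
\end{equation}
The second assertion holds because a random time almost surely does not exceed the right endpoint of its support.

\subsection{Exchanging components}

\begin{prop}[Conditional independence of blocks]\label{exchange}
Let $V_1,\ldots,V_m$ be a partition of $V$, let $U_i\subset V_i$, and put $C=V\bsl(U_1\cup\cdots\cup U_m)$. Suppose that $\nu_V=\nu_{V_1}\boxplus\cdots\boxplus\nu_{V_m}$ and that $\nu_{V_i}$ is $\F^{V\bsl U_j}$-predictable whenever $i\ne j$. Then, for each $t$, the $\sigma$-fields $\F_t^{U_1},\ldots,\F_t^{U_m}$ are mutually conditionally independent given $\F_t^C$.
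\end{prop}

\begin{proof}
Call the events of $N_C$ \emph{public} and the histories $H^{U_i}$ \emph{private}. Let $S_0=0$ and let $S_n$ be the time of the $n$-th public event. We show by induction that
\begin{equation}\label{indn}
\mbox{on $\{S_n<\infty\}$, the $H^{U_i}_{S_n}$ are conditionally independent given }H^C_{S_n}.
\end{equation}
This is trivial for $n=0$. Assume it for $n$, and let $P_z$ be the conditional law given $H^C_{S_n}=z$. Put $s=\ell(z)$ and $S=S_{n+1}$. For almost every $z$, the following hold under $P_z$: the private histories at time $s$ are independent, the events after $s$ are generated by $\kappa$, and (\ref{good3}) is satisfied. Fix such a $z$.

\emph{Step 1: invariance under exchange.} Take two independent copies $N,N'$ with law $P_z$. For $J\subset\{1,\ldots,m\}$, let $\sigma_J$ exchange the components in $\bigcup_{i\in J}V_i$ between the copies. We claim that the law of the pair stopped at $S\wedge S'$ is invariant under every $\sigma_J$.

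Consider the Markov chain with states $(u,H_u,H'_u)$, where $u$ runs through $s$ and the later event times of the pair. Set $u=\infty$ when there is no further event. Freeze the chain when $u=\infty$ or when a public event after $s$ has occurred, and call all other states \emph{live}. The initial law is invariant, because the private histories are independent and both public histories equal $z$. Suppose that the law of the $r$-th state is invariant.

For a live state $(u,h,h')$, call the histories occurring in the pairs $\sigma_J(h,h')$ its \emph{hybrids}. By (\ref{good3}) and invariance, almost surely every hybrid $g$ is good and has $\kappa(g;T>u)>0$. Fix such a state. The case $u=\tau$ is trivial, so let $u<\tau$. Let $I$ be the intersection of $(u,\tau]$ with the intervals $I(g)$ of all hybrids.

Two hybrids that differ only in the copy from which $V_j$ is taken agree outside $U_j$. By (\ref{good1}), they have the same $\alpha_{V_i}$ on $I$ for every $i\ne j$. Changing one block at a time, we find that on $I$
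\[
\alpha_{V_i}(g)=
\begin{cases}
\alpha_{V_i}(h)&\mbox{if $g$ takes $V_i$ from }h,\\
\alpha_{V_i}(h')&\mbox{if $g$ takes $V_i$ from }h'.
\end{cases}
\]
By (H3) and (\ref{good2}), the next event of the pair started from $(u,\sigma_J(h,h'))$ therefore has, on $I$, the hazard obtained by applying $\boxplus$ to the $2m$ measures $\alpha_{V_i}(h),\alpha_{V_i}(h')$. Only the assignment of these measures to the two copies depends on $J$. By (H2), the laws of the next event agree on $I$ up to the exchange $\sigma_J$ of marks.

If $I=(u,\tau]$, the remaining mass is at $\infty$, so the laws agree entirely. Otherwise, since finitely many nested intervals are intersected, $I=(u,\tau]\cap I(g)$ for some hybrid $g$. For the pair containing $g$, the next event lies in $I$ with probability one. The same then holds for every pair $\sigma_J(h,h')$, and again the laws agree entirely.

Thus the transition commutes with $\sigma_J$ at almost every state, and the law of the next state is invariant. The chain is eventually frozen, so the claim follows.

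\emph{Step 2: fixed times.} Let $t>s$ with $P_z(S\ge t)>0$, and let $\mu$ be the law of $H_t$ given $S\ge t$. The event $\{S\wedge S'\ge t\}$ is preserved by the exchanges. By Step 1, $\mu\otimes\mu$ is invariant under the exchange of each block. Hence $H_t^{V_1},\ldots,H_t^{V_m}$ are independent under $\mu$.

The public history $H^C_t$ consists of the histories $H_t^{V_i\cap C}$, each of which is a function of one block. Conditioning on it therefore leaves the private histories independent. Write $Y$ for the public mark at time $S$. We have shown that the private histories at $t$ are independent given $S>t$, and also given $S=t$ and $Y$ if $t$ is an atom of $S$.

\emph{Step 3: the next public event.} Let $\mathcal A$ be the countable set of finite atoms of $S$. To prove (\ref{indn}) for $n+1$, it remains to consider $O=\{S<\infty,\ S\notin\mathcal A\}$. Put $O^*=O\cap\{S<S'\}$. For almost every value $t$ of $S$ on $O$ we have $P_z(S'>t)>0$. So the laws of $(S,Y)$ on $O$ and $O^*$ have the same null sets. By independence of the copies, the conditional law of $H_S$ given $(S,Y)$ is the same on both events. We may thus work on $O^*$.

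The event that $S=S'$ is finite and outside $\mathcal A$ has probability zero. If $Y$ involved two blocks on $O^*$, exchanging one of them would produce this event. By Step 1, $Y$ almost surely involves only one block on $O^*$.

Let $O_i^*$ be the part of $O^*$ where this block is $V_i$, and let $j\ne i$. The map $\sigma_{\{j\}}$ preserves $O_i^*$, $S$ and $Y$, and it exchanges the two $U_j$-histories at time $S$. On $O_i^*$, the histories $H_S$ and $H'_S$ are independent given $(S,Y)$. Hence the conditional law of the private histories of $N$ is unchanged when the $j$-th is replaced by a variable independent of them all. So the $j$-th is conditionally independent of the others. This holds for all $j\ne i$, which gives mutual conditional independence and completes the induction.

Finally, fix $t$. On $\{S_n\le t<S_{n+1}\}$, the $\sigma$-field $\F_t^C$ is generated by $H^C_{S_n}$. The assertion follows from Step 2 where $S_n<t$, and from (\ref{indn}) where $S_n=t$.
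\end{proof}

The next lemma turns conditional independence into a statement about compensators. It uses the defining properties of dual predictable projections (Dellacherie and Meyer, 1982, Ch.\ VI).

\begin{lem}[Projections]\label{proj}
Suppose that $\F_t^A\ind\F_t^U\mid\F_t^C$ for all $t$. Let $\Lambda$ be an integrable, increasing, right-continuous, $\F^{C\cup U}$-predictable process with $\Lambda_0=0$. Then its dual predictable projections on $\F^{A\cup C}$ and on $\F^C$ coincide.
\end{lem}

\begin{proof}
Let $\Lambda'$ be the projection on $\F^C$. Take $s<t$ and $\Gamma\in\F_s^{A\cup C}$, and let $L_u$ be a c\`adl\`ag version of $P(\Gamma\mid\F_u^C)$. For $u\ge s$ it is also a version of $P(\Gamma\mid\F_u^{C\cup U})$. Therefore
\[
E[1_\Gamma(\Lambda_t-\Lambda_s)]=E\!\int_{(s,t]}\!L_{u-}\,d\Lambda_u
=E\!\int_{(s,t]}\!L_{u-}\,d\Lambda'_u=E[1_\Gamma(\Lambda'_t-\Lambda'_s)].
\]
The outer equalities use the predictability of $\Lambda$ and $\Lambda'$, and the middle one uses that $L_{u-}$ is $\F^C$-predictable. As $\Lambda'$ is $\F^{A\cup C}$-predictable, it is the projection on that filtration.
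\end{proof}

\subsection{Proofs of Theorems \ref{main1} and \ref{ci} and Proposition \ref{propstar}}\label{app1}

\begin{proof}[Proof of Theorem \ref{ci}]
Put $W=\An(A\cup B\cup C)$. Since $\cl(W)=W$, the compensator $\nu_W$ is $\F^W$-predictable. So $N_W$ has the same compensators in its own filtration, and it has the local property for $G_W$. We may therefore assume that $W=V$.

Let $U_1$ be the set of vertices that can be reached from $A$ in $G^m$ without meeting $C$, and let $U_2=V\bsl(C\cup U_1)$. Then $A\subset U_1$ and $B\subset U_2$. For a district $D$, the set $\cl(D)$ is complete in $G^m$, so it cannot meet both $U_1$ and $U_2$. Let $V_1$ be the union of the districts for which $\cl(D)$ meets $U_1$, and let $V_2=V\bsl V_1$. Then $U_i\subset V_i$ and $\cl(V_i)\subset C\cup U_i$, and the two blocks are orthogonal. Proposition \ref{exchange} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
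The local property implies the pairwise one because $\cl(B)\subset V\bsl j$ for $j\notin\cl(B)$. The global property implies the local one because $\pa(B)$ $\delta$--separates $V\bsl\cl(B)$ from $B$.

Now assume the local property and let $C$ $\delta$--separate $A$ from $B$. Put $U=\pa(B)\bsl C$. Theorem \ref{ci} gives $\F_t^A\ind\F_t^U\mid\F_t^{B\cup C}$ for all $t$. Let $\rho_n$ be the $n$-th event time of $N_B$, and let $F\subset E_B$ be Borel. The process $\Lambda_t=\nu_B((0,t\wedge\rho_n]\times F)$ is integrable and $\F^{B\cup C\cup U}$-predictable. Its projections on $\F^{A\cup B\cup C}$ and $\F^{B\cup C}$ are the corresponding compensators of $N_B$ on $F$, stopped at $\rho_n$. They coincide by Lemma \ref{proj}. Letting $n\to\infty$ gives $A\li B\mid C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propstar}]
It suffices to prove the analogue of Theorem \ref{ci}. Reduce to $W=V$ as before, and define $U_1,U_2$ using the reduced moral graph. No set $\cl(\st(d))$ meets both $U_1$ and $U_2$. Order $V$ with the elements of $C$ first, and assign each event to the first vertex $d$ that it involves.

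By compatibility and continuity, an event involving $d$ almost surely involves only vertices of $\st(d)$. The events assigned to $d$ are thus the events of $N_{\st(d)}$ with marks in a fixed set. Their compensator is $\F^{\cl(\st(d))}$-predictable. Put these events in class 1 if $\cl(\st(d))$ meets $U_1$, and in class 2 otherwise. Every event involving $U_i$ is in class $i$, and the compensator of class $i$ is $\F^{C\cup U_i}$-predictable.

Regard class $i$ as a block with two components, namely $N_{U_i}$ and the $C$-parts of the events in that class. The blocks are orthogonal, since they have continuous compensators and no common events. By the choice of the order, the $C$-part of an event, if present, determines its class. So the two $C$-parts together generate $\F^C$, and Proposition \ref{exchange} applies.
\end{proof}

\subsection{Proof of Theorem \ref{main2}: sufficiency}\label{appsuff}

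Let $P\in\calp(G,G_0)$ and let $Q$ be as in the definition of that class. By Theorem \ref{main1} it suffices to prove the local property. Fix a set $B$ that is connected in $G$ and a Borel set $F\subset E_B$. Put
\[
C=\cl(B),\qquad \Lambda_t=\arctan\nu^P_B((0,t]\times F).
\]
The bounded increasing process $\Lambda$ is $\F^{V\bsl j}$-predictable for every $j\notin C$. We must show that it is $\F^C$-predictable. These statements depend only on the null sets, so \emph{we work under $Q$ from now on}.

\medskip\noindent\emph{Part (a).} Write $V\bsl C=\{j_1,\ldots,j_m\}$, where we may assume $m\ge1$. By (\ref{star}), $|\cl_0(D)\bsl C|\le1$ for each district $D$ of $G_0$. Let $V_i$ be the union of the districts with $\cl_0(D)\bsl C=\{j_i\}$, and add the districts with $\cl_0(D)\subset C$ to $V_1$. Then $j_i\in V_i$. The pairwise property of $Q$ gives the hypotheses of Proposition \ref{exchange} with $U_i=\{j_i\}$. Hence the $\F_t^{j_i}$ are mutually conditionally independent given $\F_t^C$.

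Put $C_r=C\cup\{j_1,\ldots,j_r\}$. Then $\F_t^{j_r}\ind\F_t^{V\bsl C_r}\mid\F_t^{C_{r-1}}$, and $\Lambda$ is $\F^{V\bsl j_r}$-predictable. By Lemma \ref{proj}, its projections on $\F^{C_r}$ and $\F^{C_{r-1}}$ coincide. For $r=m$ the former is $\Lambda$ itself. Descending to $r=1$ shows that $\Lambda$ is $\F^C$-predictable.

\medskip\noindent\emph{Part (b).} Put $W=\bigcup_{k\in B}W_k$ and $Z=V\bsl W$. Then $C\subset W$, $\cl_0(W)=W$, and no vertex of $Z$ has a blunt edge in $G_0$. Every district $D\subset W$ lies in some $W_k$ with $k\in B$, so $|\cl_0(D)\bsl C|\le1$. We shall remove $Z$ and then apply the argument of part (a) to $N_W$.

For a history $h$ involving $Z$, consider the last event that involves $Z$. Let $z$ be the first vertex of $Z$, in a fixed order, that this event involves. Define $\phi(h)$ by replacing the $z$-coordinate of that event by $\partial$, and discarding the event if nothing remains. For other histories put $\phi(h)=h$.

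\begin{lem}[Deletion of events]\label{del}
If there are no forced events, the image of $Q$ under $\phi$ is absolutely continuous with respect to $Q$.
\end{lem}

\begin{proof}
Define $\kappa$, $\alpha$ and $M$ from $Q$. Since $Q(dh)=\kappa(h;T=\infty)M(dh)$, the measures $Q$ and $M$ are equivalent. Include $\kappa(h;T=\infty)>0$ in the definition of a good history. For good $h$ we then have $I(h)=(\ell(h),\tau]$, all atoms of $\alpha(h)$ in time have mass below one, and $\kappa(h;\cdot)$ is equivalent to $\alpha(h)$ on finite times.

Let $\Omega_r$ be the set of histories in which the last event involving $Z$ is followed by exactly $r$ events. We show by induction that $\phi$ maps the restriction of $M$ to $\Omega_r$ to a measure that is absolutely continuous with respect to $M$.

Let $r=0$ and write the history as $h\cdot(t,x)$, with $h$ good. If $x$ involves only $z$, the image is $h$, and these histories contribute a measure bounded by $M$. For the remaining $x$ we use $\alpha(h)=\alpha_z(h)\boxplus\alpha_{V\bsl z}(h)$. After deletion of $x_z$, their hazard is absolutely continuous with respect to $\alpha_{V\bsl z}(h)$. That measure is equivalent to
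\[
\bigl(1-\alpha_z(h;\{t\},E_z)\bigr)\,\alpha_{V\bsl z}(h;dt,dx),
\]
which is the restriction of $\alpha(h)$ to the marks not involving $z$. This proves the case $r=0$.

A history in $\Omega_{r+1}$ has the form $h\cdot(t,x)$ with $h\in\Omega_r$ and $x_Z=\partial$, and its image is $\phi(h)\cdot(t,x)$. By induction, both $h$ and $\phi(h)$ are good for almost every $h\in\Omega_r$. They differ only in one component $z\in Z$. Since $z\notin\cl_0(W)$, the compensator $\nu_W$ is $\F^{V\bsl z}$-predictable. So (\ref{good1}) gives $\alpha_W(h)=\alpha_W(\phi(h))$ on $(\ell(h),\tau]$.

For a good history $g$ we have $\alpha(g)=\alpha_W(g)\boxplus\alpha_Z(g)$, with all atoms below one. Hence $\kappa(g;\cdot)$, restricted to events with $x_Z=\partial$, is equivalent to $\alpha_W(g)$. It follows that $\kappa(h;\cdot)$ and $\kappa(\phi(h);\cdot)$ are equivalent on such events after time $\ell(h)$.

Now let $\mathcal N$ be an $M$-null set. For $M$-almost every $g$, the set $\{(t,x):g\cdot(t,x)\in\mathcal N\}$ is $\kappa(g;\cdot)$-null. By induction this applies to $g=\phi(h)$ for almost every $h\in\Omega_r$. So $\phi^{-1}(\mathcal N)\cap\Omega_{r+1}$ is $M$-null.
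\end{proof}

Let $\pi(h)$ be $h$ with all its $Z$-components erased. For each $h$, the iterates $\phi^n(h)$ equal $\pi(h)$ for large $n$. By Lemma \ref{del}, the images of $Q$ under all $\phi^n$, and hence under $\pi$, are absolutely continuous with respect to $Q$.

Let $R\subset W$, and let a process $\Psi$ be $\F^{V\bsl j}$-predictable for every $j\notin R$. Regard its path as a function of the complete history. There are predictable functionals $\Psi_j$ with $\Psi(h)=\Psi_j(h^{V\bsl j})$ for almost every $h$. These identities hold almost surely at every $\phi^n(h)$. Consecutive iterates differ in at most one component of $Z$, so $\Psi$ takes the same value at all of them. Thus, almost surely,
\[
\Psi(h)=\Psi(\pi(h))=\Psi_j\bigl(\pi(h)^{V\bsl j}\bigr)\qquad\mbox{for all }j\notin R .
\]
Consequently $\Psi$ is $\F^W$-predictable, and it is $\F^{W\bsl j}$-predictable for every $j\in W\bsl R$.

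Apply this to $\Lambda$ with $R=C$, and to the $Q$-compensator of each district $D\subset W$ with $R=\cl_0(D)$. The latter shows that these compensators are unchanged in the filtration $\F^W$. All properties used in part (a) now hold with $W$ in place of $V$. Hence $\Lambda$ is $\F^C$-predictable. \hfill$\Box$

\subsection{Proof of Theorem \ref{main2}: necessity}\label{appnec}

Suppose that (\ref{star}) fails for $k$ and $D$, with $D\subset W_k$ in case (b). Put $C=\cl(k)$. Time can be rescaled, so we choose the horizon freely. Components have no events other than those described.

We shall construct, on an initial time interval, a process with the local property for $G_0$ and a bit $\theta$ with the following property:
\begin{quote}
$(*)$\quad For two distinct vertices $j,j'\notin C$, the bit $\theta$ is almost surely a function of $N_{C\cup\{j\}}$ and also of $N_{C\cup\{j'\}}$, but not of $N_C$.
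\end{quote}
Given this, append a unit interval on which $N_k$ has intensity $1+\theta$ under $P$ and intensity $1$ under $Q$. The two laws have the same null sets, and $Q$ has the local property for $G_0$. For each $i\notin C$, one of the two expressions for $\theta$ avoids $N_i$. So $P$ has the pairwise property for $G$, and $P\in\calp(G,G_0)$.

If $P$ had the local property, $\theta$ would be $\F_\tau^C$-measurable. Under $Q$ the appended interval is independent of the initial one, so this would contradict $(*)$. Hence the local and global properties both fail. The appended interval introduces no forced events.

We use four constructions, in which all edges are edges of $G_0$.

\medskip\noindent\emph{Construction 1: an edge $j\to j'$ outside $C$.} Let $N_j$ and $N_{j'}$ behave on $(0,2]$ as $N_1$ and $N_2$ do in Example 1, and take $\theta=\xi$. This is the only construction with forced events.

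\medskip\noindent\emph{Construction 2: distinct $j,j'\in\cl_0(l)\bsl C$ with $l\in\An_0(C)$.} Choose a directed path $l=l_0\to\cdots\to l_q\in C$, where $q\ge0$. On $(0,1]$, let $N_j$ and $N_{j'}$ have intensity one, and let $\xi,\xi'$ indicate whether they have an event there. On $(1,2]$, let $N_{l_0}$ have intensity $1\{\xi=\xi'\}$. For $1\le i\le q$, let $N_{l_i}$ have intensity one on $(i+1,i+2]$ if $N_{l_{i-1}}$ had an event in $(i,i+1]$, and zero otherwise.

Let $\zeta$ indicate an event of $N_{l_q}$ in $(q+1,q+2]$. It is a function of $N_C$, and $\theta=\zeta\xi=\zeta\xi'$. The process $N_C$ depends on the first interval only through $1\{\xi=\xi'\}$. So on $\{\zeta=1\}$ it does not distinguish $\xi=\xi'=0$ from $\xi=\xi'=1$, and $(*)$ holds. All intensities are bounded.

\medskip\noindent\emph{Construction 3: a blunt path.} Suppose that $d_0$ --- $\cdots$ --- $d_r$ is a blunt path with $r\ge1$ and interior vertices in $C$. Suppose also that $j\in\cl_0(d_0)\bsl C$ and $j'\in\cl_0(d_r)\bsl C$ are distinct, with $d_0\in C\cup\{j\}$ and $d_r\in C\cup\{j'\}$. Bits are added modulo 2.

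If $j\ne d_0$, let $\eta_0$ be a fair bit and give $N_j$ an event at time 1 when $\eta_0=1$. Otherwise put $\eta_0=0$. Define $\eta_{r+1}$ in the same way from $j'$ and $d_r$. At time 2, the $i$-th edge of the path receives a fair bit $\eta_i$ and is declared \emph{active} with probability $1/2$. All these choices are independent. The vertex $d_i$ has an event with mark $\eta_i+\eta_{i+1}$ if all its edges on the path are active. This process has the local property for $G_0$ and no forced events.

Let $\xi=\eta_0$ if $j\ne d_0$, and otherwise let $\xi$ indicate that $d_0$ has an event with mark 1. Define $\xi'$ likewise at the other end. Let $\zeta$ indicate that every $d_i\in C$ has an event at time 2, and put $\theta=\zeta\xi$.

If some $d_i$ is in $C$, then every edge of the path has an endpoint in $C$. On $\{\zeta=1\}$ all edges are then active, and the marks of the $d_i\in C$ sum to $\xi+\xi'$. If no $d_i$ is in $C$, then $r=1$ and $\xi=\xi'$. In both cases $\theta$ is a function of $N_{C\cup\{j\}}$ and of $N_{C\cup\{j'\}}$. Flipping all the fair bits $\eta_i$ preserves the law and $N_C$, and it flips $\theta$ when all edges are active. So $(*)$ holds.

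\medskip\noindent\emph{Construction 4: $j\to j'$ --- $d$ with $j,j'\notin C$ and $d\in C$.} Let $\xi,\zeta$ be independent fair bits and put $\theta=\zeta\xi$. Give $N_j$ an event at time 1 if $\xi=1$. At time 2, give $N_d$ an event if $\zeta=1$, and $N_{j'}$ an event if $\theta=1$. The local property for $G_0$ and $(*)$ hold, and there are no forced events.

\medskip
It remains to see that a suitable construction is always available. Choose a blunt path $d_0,\ldots,d_r$ in $D$, with $r\ge0$ minimal, for which there are distinct $j\in\cl_0(d_0)\bsl C$ and $j'\in\cl_0(d_r)\bsl C$. Such a path exists because (\ref{star}) fails.

If $r\ge1$, minimality gives $\cl_0(d_0)\bsl C=\{j\}$, $\cl_0(d_r)\bsl C=\{j'\}$ and $\cl_0(d_i)\subset C$ for $0<i<r$. Construction 3 applies.

If $r=0$, put $l=d_0$. When $l\in\An_0(C)$, Construction 2 applies. Otherwise $l\notin C$, and $l$ has a parent in $G_0$ outside $C$. In case (a), Construction 1 applies. In case (b), $l\in W_k\bsl\An_0(C)$, so there is a directed path in $G_0$ from $l$ to $V_b$, possibly of length zero, and it avoids $C$. Prefixing it with the edge from that parent and taking the last edge, we obtain $p\to p'$ --- $d$ with $p,p'\notin C$. If $d\in C$, Construction 4 applies. If $d\notin C$, Construction 3 applies to the single edge $p'$ --- $d$, with $j=p'$ and $j'=d$.

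When $G_0$ is directed, only Constructions 1 and 2 are needed, and in case (b) only Construction 2. This proves the final assertions of the theorem. \hfill$\Box$

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Aalen, O.\,O. (1987). Dynamic modelling and causality. \emph{Scand. Actuar. J.}, 177--190.
\item Bar-Yossef, Z., Jayram, T.\,S., Kumar, R. and Sivakumar, D. (2004). An information statistics approach to data stream and communication complexity. \emph{J. Comput. System Sci.} 68, 702--732.
\item Boeken, P. and Mooij, J.\,M. (2026). Causal graphs, Markov properties and do-calculus for stochastic differential equations. arXiv:2607.12140.
\item Bowsher, C.\,G. (2010). Stochastic kinetic models: dynamic independence, modularity and graphs. \emph{Ann. Statist.} 38, 2242--2281.
\item Dellacherie, C. and Meyer, P.-A. (1982). \emph{Probabilities and Potential B}. North-Holland.
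\item Didelez, V. (2008). Graphical models for marked point processes based on local independence. \emph{J. R. Statist. Soc. B} 70, 245--264. arXiv:0710.5874.
\item Eichler, M. (2012). Graphical modelling of multivariate time series. \emph{Probab. Theory Related Fields} 153, 233--268.
\item Ganguly, A. and Ramanan, K. (2022). Interacting jump processes preserve semi-global Markov random fields on path space. arXiv:2210.09253.
\item Jacod, J. (1975). Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales. \emph{Z. Wahrsch. Verw. Gebiete} 31, 235--253.
\item Last, G. and Brandt, A. (1995). \emph{Marked Point Processes on the Real Line}. Springer.
\item Mat\'u\v s, F. (1992). On equivalence of Markov properties over undirected graphs. \emph{J. Appl. Probab.} 29, 745--749.
\item Mogensen, S.\,W. and Hansen, N.\,R. (2020). Markov equivalence of marginalized local independence graphs. \emph{Ann. Statist.} 48, 539--559.
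\item Mogensen, S.\,W. and Hansen, N.\,R. (2022). Graphical modeling of stochastic processes driven by correlated noise. \emph{Bernoulli} 28, 3023--3050.
\item Mogensen, S.\,W., Malinsky, D. and Hansen, N.\,R. (2018). Causal learning for partially observed stochastic dynamical systems. \emph{Proc. 34th Conference on Uncertainty in Artificial Intelligence}.
\item Niemiro, W. (2024). Causal graphs, composable stochastic processes and conditional independence. \emph{Appl. Math. (Warsaw)} 51, 109--130.
\item Peters, J. (2015). On the intersection property of conditional independence and its application to causal discovery. \emph{J. Causal Inference} 3, 97--108.
\item R{\o}ysland, K. (2012). Counterfactual analyses with graphical models based on local independence. \emph{Ann. Statist.} 40, 2162--2194.
\item R{\o}ysland, K., Ryalen, P., Nyg{\aa}rd, M. and Didelez, V. (2025). Graphical criteria for the identification of marginal causal effects in continuous-time survival and event-history analyses. \emph{J. R. Statist. Soc. B} 87. arXiv:2202.02311.
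\item Schweder, T. (1970). Composable Markov processes. \emph{J. Appl. Probab.} 7, 400--410.
\end{list}

\end{document}
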